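\documentclass{article}
\usepackage{amsmath,amsfonts,amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sub}{\mathrm{sub}}

\begin{document}

\title{An elementary proof of the spectral characterization of the massless Dirac operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chervova, Downes and Vassiliev characterized the massless Dirac operator
among self-adjoint elliptic first order $2\times2$ systems with trace-free
principal symbol on a closed 3-manifold: its subprincipal symbol is scalar and
the second asymptotic coefficient of its spectral function vanishes.
We give a short proof of this theorem which uses no Fourier integral operators,
pseudodifferential calculus or heat kernel expansions.
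We expand one explicit rational function, the Cauchy--Fueter kernel, in
eigenfunctions of the operator. Each Fourier coefficient satisfies a scalar first order
ordinary differential equation, and Parseval's identity then gives two terms of the
Laplace transform of the spectral function.
\end{abstract}

\tableofcontents

\section{Main results}
\label{main}

Let $M$ be a closed connected 3-manifold and let $A$ be a first order differential
operator with smooth coefficients, acting on 2-columns of complex-valued
half-densities on $M$. In local coordinates
\begin{equation}
\label{A}
A=-i\sigma^\alpha(x)\,\partial_\alpha+A_0(x),
\qquad\partial_\alpha:=\partial/\partial x^\alpha,
\end{equation}
where repeated Greek indices, as well as repeated $j$ and $m$, are summed over $1,2,3$.
We suppose that $A$ is symmetric with respect to the inner product $\int_Mw^*v\,dx$,
and that its principal symbol $\sigma^\alpha\xi_\alpha$ is trace-free, and
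invertible for $\xi\ne0$. The matrices $\sigma^\alpha$ are then Hermitian, and so is
the \emph{subprincipal symbol}
\begin{equation}
\label{sub}
A_\sub:=A_0+\frac i2\,\partial_\alpha\sigma^\alpha,
\end{equation}
which does not depend on the choice of coordinates.

The operator $A$ has an orthonormal basis of smooth eigenfunctions $v_k$, and
only finitely many of the corresponding eigenvalues $\lambda_k$ lie in any bounded interval.
This is all that we need from elliptic theory.
The \emph{spectral function} is the density
\[
e(\lambda,x,x):=\sum_{0<\lambda_k<\lambda}\|v_k(x)\|^2,
\]
where $\|\cdot\|$ is the norm in $\mathbb C^2$; it is zero for $\lambda\le0$.
Its \emph{asymptotic coefficients} $a(x)$ and $b(x)$ are defined by either of the formulae
\begin{align}
\label{plain}
e(\lambda,x,x)&=a(x)\lambda^3+b(x)\lambda^2+o(\lambda^2),\\
\label{mollified}
\int e(\lambda-\mu,x,x)\,\rho(\mu)\,d\mu&=a(x)\lambda^3+b(x)\lambda^2+o(\lambda^2)
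\end{align}
as $\lambda\to+\infty$. Here $\rho$ is a Schwartz function with
\begin{equation}
\label{moments}
\int\rho(\mu)\,d\mu=1,\qquad\int\mu\,\rho(\mu)\,d\mu=0.
\end{equation}

We associate three objects with the operator $A$.

\medskip
\textbf{Object 1: the frame.}
Write $\sigma^\alpha=s^je_j{}^\alpha$, where the $s^j$ are the standard Pauli matrices.
By ellipticity the real vector fields $e_1,e_2,e_3$ are linearly independent at every point.
They are orthonormal in the Riemannian metric $g^{\alpha\beta}:=e_j{}^\alpha e_j{}^\beta$.

\medskip
\textbf{Object 2: the Dirac operator.}
Let $W$ be the massless Dirac operator on half-densities built from this frame and
metric, see formula (\ref{W}) in Appendix~\ref{appendix}.
It is the only massless Dirac operator on half-densities with the same principal symbol as $A$.

\medskip
\textbf{Object 3: the potential.}
The difference $A-W$ is multiplication by the matrix-function
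\begin{equation}
\label{V}
V:=A_0-W_0=A_\sub-W_\sub\,.
\end{equation}
Thus $A$ is a massless Dirac operator on half-densities exactly when $V\equiv0$.

\medskip
The trace of the potential can be read off from the sum
\[
Z(t,x):=\sum_{\lambda_k>0}e^{-t\lambda_k}\|v_k(x)\|^2,\qquad t>0.
\]

\begin{theorem}
\label{theorem1}
At every point $x\in M$ this series converges and, as $t\to0^+$,
\begin{equation}
\label{Z}
Z(t,x)=\frac{\sqrt{\det g_{\alpha\beta}(x)}}{\pi^2}
\left(\frac1{t^3}-\frac{\tr V(x)}{2t^2}\right)+O(t^{-3/2}).
\end{equation}
The coefficients in (\ref{plain}) or (\ref{mollified}), whenever one of
these expansions holds, are
\begin{equation}
\label{ab}
a(x)=\frac{\sqrt{\det g_{\alpha\beta}(x)}}{6\pi^2}\,,\qquad
b(x)=-\frac{\sqrt{\det g_{\alpha\beta}(x)}}{4\pi^2}\,\tr V(x).
\end{equation}
\end{theorem}

\begin{remark}
Expansion (\ref{plain}) needs a hypothesis on geodesic loops, whereas
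(\ref{mollified}) holds at every point if the Fourier transform of $\rho$ equals $1$
near zero and has small enough support \cite[Theorems 7.1 and 8.3]{CDV1}.
This is why the coefficient $b(x)$ in \cite{CDV2} is always defined.
We do not reprove these existence results, and no step of our argument uses them.
Indeed, $2b(x)$ could be defined as the coefficient of $t^{-2}$ in (\ref{Z}), and
Theorem~\ref{theorem1} shows that this agrees with both of the usual definitions.
\end{remark}

Theorem~\ref{theorem1} is proved in Sections \ref{normal}--\ref{recovery}.
In Section~\ref{proof} we deduce from it the main theorem of
Chervova, Downes and Vassiliev \cite[Theorem 1.2]{CDV2}.

\begin{theorem}
\label{theorem2}
For $A$ to be a massless Dirac operator on half-densities it is necessary and sufficient
that, for all $x\in M$,
\begin{itemize}
\item[a)] $A_\sub(x)$ is a multiple of the identity matrix $I$, and
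\item[b)] $b(x)=0$.
\end{itemize}
\end{theorem}

The other theorem of \cite{CDV2}, which expresses $b(x)$ through torsion,
is recovered in Section~\ref{torsion}.

\medskip
The difficulty in Theorem~\ref{theorem2} lies in finding $b(x)$.
The original proof starts from a formula for general systems, obtained in \cite{CDV1} by
constructing the propagator $e^{-itA}$, and converts a $\mathrm U(1)$ curvature term in that formula into torsion.
Avetisyan, Sj\"ostrand and Vassiliev \cite{ASV} shortened the derivation of the general formula
by working with the Weyl symbol of the resolvent.
The work closest to ours is that of Li and Strohmaier \cite{LS}. They expressed the second coefficient
through the potential for all operators of Dirac type, extending results of Branson and Gilkey \cite{BG},
and deduced Theorem~\ref{theorem2}. In particular, (\ref{ab}) is a special case of their formula, and our
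Section~\ref{proof} is essentially their deduction. They obtain the formula in two ways:
from heat coefficients by the Bochner--Weitzenb\"ock technique, and from the Wodzicki residue.
For the third coefficient see \cite{CV}.

Each of these proofs rests on a parametrix construction or a symbol calculus.
Ours replaces that machinery by the single $L^2$ estimate (\ref{key}). In return, it is confined
to the setting of \cite{CDV2}, whereas \cite{ASV,LS} treat all dimensions.

The ingredients are not new.
As in \cite{ASV,LS}, we identify $b(x)$ from a smoothed spectral quantity. For the Laplacian the
analogue of $Z$ is the diagonal of the cylinder kernel studied by Fulling \cite{Fulling}.
The normal form of Section~\ref{normal} is a first order version of the
synchronous frame \cite[Chapter 1]{BGV}.
The kernel (\ref{K}) is Fueter's, see \cite{Sudbery}.
Inverting $\partial_t+A$ mode by mode, forwards in $t$ for positive eigenvalues and backwards for
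negative ones, is the device of Atiyah, Patodi and Singer \cite[Section 2]{APS}.
Testing eigenfunctions against truncated Euclidean kernels is classical for the Laplacian, see \cite{Ilin}.
What we add is the observation that, in dimension three, these tools and
the triangle inequality already determine the second coefficient.

\section{Reduction to a normal form}
\label{normal}

Fix a point $y\in M$. From now on we use the geodesic normal coordinates centred at $y$
whose axes point along $e_1(y),e_2(y),e_3(y)$. In these coordinates
\[
e_j{}^\alpha(0)=\delta_j{}^\alpha,\qquad\sigma^\alpha(0)=s^\alpha,\qquad
g_{\alpha\beta}(x)=\delta_{\alpha\beta}+O(|x|^2).
\]
Differentiating $g^{\beta\gamma}=e_j{}^\beta e_j{}^\gamma$ at the origin, we see that
$\partial_\alpha e_j{}^\beta(0)$ is antisymmetric in $j$ and $\beta$. Hence
\begin{equation}
\label{ell}
\partial_\alpha e_j{}^\beta(0)=2\varepsilon_{jm\beta}\,\ell_{\alpha m}
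\end{equation}
for some real numbers $\ell_{\alpha m}$. By (\ref{pauli}) this means that
\begin{equation}
\label{L}
\partial_\alpha\sigma^\beta(0)=[s^\beta,L_\alpha],\qquad
L_\alpha:=i\ell_{\alpha m}s^m.
\end{equation}
The matrices $L_\alpha$ are trace-free and skew-Hermitian.

\begin{lemma}
\label{scalar}
We have $W_0(0)=-is^\alpha L_\alpha$ and $W_\sub(0)=\ell_{\alpha\alpha}I$.
In particular, as $y$ is arbitrary, $W_\sub$ is a real multiple of $I$ at every point of $M$.
\end{lemma}

\emph{Proof\ }
The Christoffel symbols and the first derivatives of $\det g_{\mu\nu}$ vanish at the origin.
So (\ref{W}), (\ref{L}) and (\ref{four}) give
\[
W_0(0)=-\frac i4\,s^\alpha s^\beta[s^\beta,L_\alpha]=-is^\alpha L_\alpha\,.
\]
By (\ref{sub}) and (\ref{pauli}),
\[
W_\sub(0)=-is^\alpha L_\alpha+\frac i2[s^\alpha,L_\alpha]
=-\frac i2(s^\alpha L_\alpha+L_\alpha s^\alpha)=\ell_{\alpha\alpha}I.\qquad\square
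\]

It follows from (\ref{V}) that $V$ is Hermitian, so we may write
\begin{equation}
\label{q}
V(0)=qI+p_\alpha s^\alpha,\qquad q=\frac12\tr V(0),
\end{equation}
with real $q$ and $p_\alpha$. The next lemma says that a change of gauge
removes everything except $q$.

\begin{lemma}
\label{gauge}
The unitary matrix-function $R(x):=\exp\bigl(-x^\alpha(L_\alpha+ip_\alpha I)\bigr)$ satisfies
\begin{equation}
\label{normalform}
R^*(A-qI)R=-is^\alpha\partial_\alpha+P^\alpha(x)\,\partial_\alpha+Q(x)
\end{equation}
near the origin, where $P^\alpha(x)=O(|x|^2)$ and $Q(x)=O(|x|)$.
\end{lemma}

\emph{Proof\ }
The coefficient of $-i\partial_\beta$ on the left is $R^*\sigma^\beta R$. At the origin it equals
$s^\beta$, and its derivative in $x^\alpha$ equals $[s^\beta,L_\alpha]+[L_\alpha,s^\beta]=0$.
By Lemma~\ref{scalar} and (\ref{q}), the zero order coefficient at the origin is
\[
-is^\alpha\partial_\alpha R(0)+W_0(0)+V(0)-qI
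=is^\alpha(L_\alpha+ip_\alpha I)-is^\alpha L_\alpha+p_\alpha s^\alpha=0.\qquad\square
\]

\section{Comparison with the Cauchy--Fueter kernel}
\label{comparison}

This section contains the analytic core of the proof.
For $(t,x)\in\mathbb R\times\mathbb R^3$ put $r:=\sqrt{t^2+|x|^2}$ and, for $r\ne0$,
\begin{equation}
\label{K}
K(t,x):=\frac{tI+is^\alpha x^\alpha}{2\pi^2r^4}\,.
\end{equation}
Since $(tI-is^\alpha x^\alpha)(tI+is^\beta x^\beta)=r^2I$, direct calculation gives
\begin{equation}
\label{Kproperties}
(\partial_t-is^\alpha\partial_\alpha)K=0,\qquad
K^*K=\frac I{4\pi^4r^6}\,,\qquad
K(t,x)-K(-t,x)=\frac{t\,I}{\pi^2r^4}\,.
\end{equation}
We also need two integrals, the second of which follows from the first by differentiation in $t$:
\begin{equation}
\label{integrals}
\int_{\mathbb R^3}\frac{dx}{r^4}=\frac{\pi^2}{|t|}\,,\qquad
\int_{\mathbb R^3}\frac{dx}{r^6}=\frac{\pi^2}{4|t|^3}\,.
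\end{equation}

\begin{lemma}
\label{core}
Put $\nu_k:=\lambda_k-q$. For each unit vector $w\in\mathbb C^2$ the series below converges
for all $t>0$ and, as $t\to0^+$,
\begin{equation}
\label{coreformula}
\sum_{\nu_k>0}e^{-2t\nu_k}\,|v_k(0)^*w|^2=\frac1{16\pi^2t^3}+O(t^{-3/2}).
\end{equation}
\end{lemma}

\emph{Proof\ }
Let $\chi=\chi(r)$ be a smooth real cut-off which equals $1$ near $r=0$ and vanishes for $r\ge r_0$,
where $r_0$ is so small that the ball $|x|\le r_0$ lies in our chart. For $t\ne0$ define
\[
u:=\chi RKw,\qquad f:=(\partial_t+A-q)u.
\]
Extended by zero, $u(t,\cdot)$ and $f(t,\cdot)$ are smooth 2-columns of half-densities on $M$, and they
vanish for $|t|\ge r_0$. Their $L^2$ norms are computed in the chart with Lebesgue measure.

\medskip
\emph{Step 1: the sizes of $u$ and $f$.}
The second formulae in (\ref{Kproperties}) and (\ref{integrals}) give
\begin{equation}
\label{usize}
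\|u(t,\cdot)\|_{L^2}^2=\frac1{4\pi^4}\int\frac{\chi^2\,dx}{r^6}=\frac1{16\pi^2t^3}+O(1),
\qquad t\to0^+.
\end{equation}
By (\ref{normalform}) and the first formula in (\ref{Kproperties}),
\[
R^*f=\chi\,(P^\alpha\partial_\alpha K+QK)w
+\bigl(\partial_t\chi+(P^\alpha-is^\alpha)\,\partial_\alpha\chi\bigr)Kw.
\]
The first term is $O(r^{-2})$, because $K=O(r^{-3})$ and $\partial_\alpha K=O(r^{-4})$.
The second is bounded, because $\chi$ is constant near $r=0$.
Thus $f=O(r^{-2})$, and (\ref{integrals}) yields $\|f(t,\cdot)\|_{L^2}=O(|t|^{-1/2})$. Consequently,
\begin{equation}
\label{C}
C:=\int_{\mathbb R}\|f(\tau,\cdot)\|_{L^2}\,d\tau<\infty.
\end{equation}

\emph{Step 2: the Fourier coefficients.}
Put $u_k(t):=\int_Mv_k^*u\,dx$ and $f_k(t):=\int_Mv_k^*f\,dx$. As $A$ is symmetric,
\begin{equation}
\label{ode}
(e^{\nu_kt}u_k)'=e^{\nu_kt}f_k,\qquad t\ne0.
\end{equation}
The right-hand side is integrable by (\ref{C}), so $u_k$ has one-sided limits at $t=0$.
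By the third formula in (\ref{Kproperties}), its jump there is
\[
\lim_{t\to0^+}\bigl(u_k(t)-u_k(-t)\bigr)
=\lim_{t\to0^+}\int\frac t{\pi^2r^4}\,\chi\,v_k^*Rw\,dx=v_k(0)^*w.
\]
Here we used $R(0)=I$ and the fact that the Poisson kernel $t/(\pi^2r^4)$ has integral $1$ and
concentrates at $x=0$.

Now let $t>0$. Integrating (\ref{ode}) from $-\infty$ when $\nu_k>0$, and from $+\infty$ otherwise, we obtain
\begin{align*}
u_k(t)&=e^{-\nu_kt}\,v_k(0)^*w+\int_{-\infty}^te^{-\nu_k(t-\tau)}f_k(\tau)\,d\tau&&\text{if }\nu_k>0,\\
u_k(t)&=-\int_t^{+\infty}e^{-\nu_k(t-\tau)}f_k(\tau)\,d\tau&&\text{if }\nu_k\le0.
\end{align*}
In both integrals the exponential factor is at most $1$.

\medskip
\emph{Step 3: Parseval's identity.}
Put $d_k(t):=e^{-\nu_kt}v_k(0)^*w$ if $\nu_k>0$, and $d_k(t):=0$ otherwise.
Step 2 shows that $|u_k(t)-d_k(t)|\le\int_{\mathbb R}|f_k(\tau)|\,d\tau$ for all $k$.
Minkowski's integral inequality and Parseval's identity therefore give
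\begin{equation}
\label{key}
\Bigl(\sum_k|u_k(t)-d_k(t)|^2\Bigr)^{1/2}
\le\int_{\mathbb R}\Bigl(\sum_k|f_k(\tau)|^2\Bigr)^{1/2}d\tau=C.
\end{equation}
So the sequence $d_k(t)$ is square summable, and its $\ell^2$ norm differs from
$\|u(t,\cdot)\|_{L^2}$ by at most $C$. Squaring and using (\ref{usize}), we get (\ref{coreformula}).~$\square$

\section{Recovery of the asymptotic coefficients}
\label{recovery}

Add the formulae (\ref{coreformula}) for the two standard basis vectors $w$,
replace $2t$ by $t$ and multiply by $e^{-tq}$. The finitely many eigenvalues between $0$ and $q$
contribute $O(1)$, so
\[
Z(t,y)=\frac{e^{-tq}}{\pi^2t^3}+O(t^{-3/2})
=\frac1{\pi^2}\left(\frac1{t^3}-\frac q{t^2}\right)+O(t^{-3/2}).
\]
This is (\ref{Z}) in normal coordinates. Both $Z$ and $\sqrt{\det g_{\alpha\beta}}$ are densities,
so (\ref{Z}) holds in all coordinates.

It remains to derive (\ref{ab}). Write $E(\lambda):=e(\lambda,y,y)$ and
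\[
\mathcal LF(t):=t\int_0^\infty e^{-t\lambda}F(\lambda)\,d\lambda.
\]
Then $\mathcal LE(t)=Z(t,y)$. If $F$ is locally bounded and
$F(\lambda)=a\lambda^3+b\lambda^2+o(\lambda^2)$ as $\lambda\to+\infty$, then
\begin{equation}
\label{abel}
\mathcal LF(t)=6a\,t^{-3}+2b\,t^{-2}+o(t^{-2}),\qquad t\to0^+.
\end{equation}
Under assumption (\ref{plain}) we take $F=E$, and comparison of (\ref{abel}) with (\ref{Z})
gives (\ref{ab}). Under assumption (\ref{mollified}) we take the convolution $F=E*\rho$ and
reach the same conclusion by the following lemma.

\begin{lemma}
We have $\mathcal L(E*\rho)(t)=\mathcal LE(t)+O(t^{-1})$ as $t\to0^+$.
\end{lemma}

\emph{Proof\ }
Formula (\ref{Z}) implies $E(\lambda)\le3Z(1/\lambda,y)=O(\lambda^3)$ as $\lambda\to+\infty$. Put
\[
\psi(\lambda):=\int_{-\infty}^\lambda(\lambda-\mu)\,\rho(\mu)\,d\mu-\max(\lambda,0).
\]
By (\ref{moments}), $\psi$ and $\psi'$ are bounded and decay rapidly as $\lambda\to\pm\infty$.
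Moreover, $\psi''=\rho-\delta$ as distributions. Hence $H:=E*\psi$ is a $C^1$ function with
$H=O(1+|\lambda|^3)$, $H'=O(1+|\lambda|^3)$ and $H''=E*\rho-E$.
Two integrations by parts give
\[
\mathcal L(H'')(t)=-tH'(0)-t^2H(0)+t^2\mathcal LH(t)=O(t^{-1}).\qquad\square
\]

Theorem~\ref{theorem1} is proved.

\section{Proof of Theorem \ref{theorem2}}
\label{proof}

By Lemma~\ref{scalar} and formula (\ref{V}), condition a) says that $V(x)$ is a multiple of $I$.
By Theorem~\ref{theorem1}, condition b) says that $\tr V(x)=0$.

\medskip
\emph{Necessity.}
If $A$ is a massless Dirac operator on half-densities, then $A=W$. So $V\equiv0$ and both conditions hold.

\medskip
\emph{Sufficiency.}
If both conditions hold, then $V(x)$ is a trace-free multiple of $I$ for every $x$.
So $V\equiv0$ and $A=W$.~$\square$

\section{The second coefficient in terms of axial torsion}
\label{torsion}

This section is not needed for Theorem~\ref{theorem2}. It converts (\ref{ab}) into the form found in \cite{CDV2}.

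Orient $M$, denote the Hodge star by $*$, and put $\mathbf c:=+1$ or $\mathbf c:=-1$ according as the frame $e_j$ is
positively or negatively oriented. Let $e^j{}_\beta:=g_{\beta\gamma}e_j{}^\gamma$ be the coframe.
The connection for which the frame is parallel has torsion $e_j\otimes de^j$. Its totally antisymmetric part,
the \emph{axial torsion}, is the 3-form $T^\mathrm{ax}=\frac13\,e^j\wedge de^j$.

The operator $\mathbf c\,*$ is the Hodge star for the orientation of the coordinates of
Section~\ref{normal}. In those coordinates $\partial_\alpha e^j{}_\beta(0)=\partial_\alpha e_j{}^\beta(0)$,
so (\ref{ell}) gives
\[
3\,\mathbf c*\!T^\mathrm{ax}(0)=\varepsilon_{j\alpha\beta}\,\partial_\alpha e_j{}^\beta(0)
=2\varepsilon_{j\alpha\beta}\,\varepsilon_{jm\beta}\,\ell_{\alpha m}=4\ell_{\alpha\alpha}\,.
\]
By Lemma~\ref{scalar}, $W_\sub=\frac{3\mathbf c}4(*T^\mathrm{ax})I$.
Inserting this into (\ref{V}) and (\ref{ab}), we obtain
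\[
b(x)=\frac{\sqrt{\det g_{\alpha\beta}(x)}}{8\pi^2}
\bigl(3\,\mathbf c*\!T^\mathrm{ax}(x)-2\tr A_\sub(x)\bigr),
\]
which is the formula of \cite[Theorem 1.1]{CDV2}.

\appendix

\section{The massless Dirac operator on half-densities}
\label{appendix}

We follow the conventions of \cite[Appendix A]{CDV2}. The Pauli matrices
\[
s^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
s^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
s^3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}
\]
form a real basis of the trace-free Hermitian $2\times2$ matrices and satisfy
\begin{equation}
\label{pauli}
s^\alpha s^\beta=\delta_{\alpha\beta}I+i\varepsilon_{\alpha\beta j}s^j,
\end{equation}
where $\varepsilon$ is totally antisymmetric and $\varepsilon_{123}=1$.
It follows that $s^\beta s^\beta=3I$ and $s^\beta s^js^\beta=-s^j$. Hence
\begin{equation}
\label{four}
s^\beta[s^\beta,L]=4L\qquad\text{for every trace-free $2\times2$ matrix }L.
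\end{equation}

Given a Riemannian metric $g$ on $M$ and an orthonormal frame $e_j$, put
$\sigma^\alpha:=s^je_j{}^\alpha$ and $\sigma_\beta:=g_{\beta\gamma}\sigma^\gamma$.
The corresponding \emph{massless Dirac operator on half-densities} is
\begin{equation}
\label{W}
W:=-i(\det g_{\mu\nu})^{1/4}\,\sigma^\alpha
\Bigl(\partial_\alpha+\frac14\,\sigma_\beta\,(\nabla_\alpha\sigma^\beta)\Bigr)
(\det g_{\mu\nu})^{-1/4},
\end{equation}
where
\[
\nabla_\alpha\sigma^\beta:=\partial_\alpha\sigma^\beta
+\left\{{\beta\atop\alpha\gamma}\right\}\sigma^\gamma
\]
is the Levi-Civita derivative of the matrix-valued vector field $\sigma^\beta$, the braces denoting Christoffel symbols.
As (\ref{W}) is built from tensors, it defines the same operator in all coordinates, of either orientation.
It has the form (\ref{A}), with a zero order coefficient which we denote by $W_0$.
Its principal symbol $\sigma^\alpha\xi_\alpha$ determines the frame, hence the metric, and hence $W$ itself.

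\end{document}
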